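\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\title{Computing multiclass network equilibria with affine costs by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonatomic routing games in which every class of players has its own affine cost on every arc. Meunier and Pradeau proved that an equilibrium can be computed in polynomial time if the numbers of classes and of vertices are fixed. Their proof relies on the construction of a hyperplane arrangement and on an interior point method. We give a short proof that needs neither. It applies one elementary fact about linear inequalities twice, and the resulting algorithm only solves systems of linear equations of bounded size. In particular, it is strongly polynomial. Independently, we shorten the termination proof of their pivoting algorithm.
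\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Context}
In the traffic model of \citet{Wa52}, each driver takes a route that is cheapest given the congestion caused by the others. When all drivers perceive the same costs, the equilibria are the minimizers of a convex function \citep{Be56}. This description is lost in the {\em multiclass} model of \citet{Da72}, where cars and trucks, say, suffer differently from the same congestion. \citet{MP19} showed that multiclass equilibria with affine costs can nevertheless be computed in polynomial time when there are boundedly many classes and vertices. The aim of this note is to prove their theorem from first principles.

\subsubsection*{Model}
Let $D=(V,A)$ be a directed graph, with parallel arcs allowed, and let $K$ be a finite set of {\em classes}. Class $k$ is a continuum of players, of rational total mass $r^k$, who travel from $s^k$ to $t^k$. We write $V^k$ and $A^k$ for the sets of vertices and arcs that can be reached from $s^k$, and we assume that $t^k\in V^k$.

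A {\em multiflow} consists of a nonnegative $s^k$-$t^k$ flow $(x_a^k)_{a\in A^k}$ of value $r^k$ for each class $k$. We put $x_a^k=0$ for $a\notin A^k$. The {\em load} of an arc $a$ is $x_a=\sum_{k\in K}x_a^k$, and a class $k$ player pays
$$c_a^k(x_a)=\alpha_a^kx_a+\beta_a^k$$
to use it, where $\alpha_a^k>0$ and $\beta_a^k\geq0$ are rational. A multiflow is an {\em equilibrium} if it is obtained by distributing each class $k$ over $s^k$-$t^k$ paths that have minimum cost for that class. The {\em Multiclass Network Equilibrium Problem} asks for such a multiflow. A path decomposition then gives the routes of the players.

Equilibria always exist \citep{Sc73,Sm79}. Indeed, let $H$ be the polytope of all distributions of the classes over their paths, and let $c(h)$ be the vector of path costs under $h\in H$. By Brouwer's theorem, the map sending $h$ to the point of $H$ nearest to $h-c(h)$ has a fixed point. There we have $c(h)\cdot(h'-h)\geq0$ for all $h'\in H$, which is the equilibrium condition.

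\subsubsection*{Contribution}
We reprove the main theorem of \citet{MP19}, stated below as Theorem~\ref{thm:poly}. We keep their plan, which is to use vertex potentials to list candidate supports and then to test each candidate. Both steps become applications of a single fact: a feasible system of linear inequalities in $n$ unknowns can be solved by turning at most $n$ of them into equations and ignoring the others.

The candidates are described by strict inequalities. After homogenizing, ``$>0$'' can be replaced by ``$\geq1$'', so each candidate can be read off from any solution of a bounded number of equations. This replaces the hyperplane arrangement, its cell count, and the algorithm that constructs it. In the test, parallel arcs open to the same classes can be merged, which leaves a bounded number of unknowns. This replaces the interior point method, and makes the algorithm strongly polynomial. Finally, a dummy class lets us treat empty arcs and loaded arcs without a case distinction.

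\subsubsection*{Related works}
We know of no proof of Theorem~\ref{thm:poly} other than the original one, which uses the arrangement algorithm of \citet{EOS86}. The comparisons between classes that we make below correspond to the hyperplanes of that proof. A similar decomposition of a price space was used earlier for markets by \citet{DK08}. With no restriction on the instance, the problem is PPAD-complete \citep{KW20}.

Our tools are classical. The fact on inequalities is the description of the minimal faces of a polyhedron by \citet{HK56}. Imposing a unit margin and passing to a basic solution is a standard way to bound the weights of threshold functions, see \citet{MTT61}. Section~\ref{sec:lemke} adapts the copositivity argument of \citet{Le65}, see also \citet{CPS92}.

\subsubsection*{Structure of the paper}
Section~\ref{sec:eq} expresses the equilibrium condition in terms of bids, and Section~\ref{sec:poly} proves the main theorem. Section~\ref{sec:lemke}, which is not needed for that proof, deals with the other theorem of Meunier and Pradeau, the correctness of their pivoting algorithm.

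\section{Equilibria and highest bids}\label{sec:eq}

A {\em potential} is a vector $\pi=(\pi_v^k)_{k\in K,\,v\in V^k}$ with $\pi_{s^k}^k=0$ for all $k$. We view it as a point of $\R^d$, where $d=\sum_{k\in K}(|V^k|-1)$. For $z=(\pi,\tau)\in\R^{d+1}$, the {\em bid} of class $k$ on an arc $a=(u,v)\in A^k$ is
$$\ell_a^k(z)=\frac{\pi_v^k-\pi_u^k-\tau\beta_a^k}{\alpha_a^k}.$$
When $\tau=1$, this is the load at which the cost of $a$ equals the potential difference. The variable $\tau$ is only there to make the bids linear in $z$.

We add a dummy class $0$, which carries no flow and bids $\ell_a^0(z)=0$ on every arc. The bidders on $a$ thus form the set $K_a=\{0\}\cup\{k\in K:\,a\in A^k\}$. Let $W_a(z)\subseteq K_a$ be the set of those whose bid is highest. We call $W(z)=(W_a(z))_{a\in A}$ the {\em pattern} of $z$.

\begin{proposition}\label{prop:bids}
A multiflow is an equilibrium if and only if there is a potential $\pi$ such that, on every arc $a$,
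\begin{equation}\label{eq:E}
x_a=\max_{k\in K_a}\ell_a^k(\pi,1)\qquad\text{and}\qquad x_a^k=0\ \text{ for all }k\in K\setminus W_a(\pi,1).
\end{equation}
\end{proposition}

\begin{proof}
A load is either zero, which is the dummy bid, or positive, in which case some class uses the arc. Hence \eqref{eq:E} is a restatement of the usual conditions
\begin{equation}\label{eq:pot}
\pi_v^k-\pi_u^k\leq c_a^k(x_a),\ \text{ with equality if }x_a^k>0\qquad(k\in K,\ a=(u,v)\in A^k).
\end{equation}
At an equilibrium, they hold with $\pi_v^k$ the minimum cost of an $s^k$-$v$ path for class $k$. Conversely, assume \eqref{eq:pot}. Then $\pi^k$ strictly increases along every arc used by class $k$, so the flow of this class has no cycle and decomposes into $s^k$-$t^k$ paths. Summing \eqref{eq:pot} shows that these paths cost exactly $\pi_{t^k}^k$, and that no $s^k$-$t^k$ path costs less.
\end{proof}

\section{An elementary polynomial algorithm}\label{sec:poly}

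\subsection{The algorithm}

In this section $|K|$ and $|V|$ are fixed, and thus $d$ is bounded. Consider the equations
\begin{equation}\label{eq:guess}
\ell_a^j(z)-\ell_a^k(z)=\delta\qquad(a\in A,\ \ j,k\in K_a,\ \ \delta\in\{0,1\}).
\end{equation}
The algorithm proceeds as follows.
\begin{enumerate}
\item For each set of at most $d+1$ of these equations that has a solution, compute one solution $z$ and record its pattern $W(z)$.
\item Apply the test of Proposition~\ref{prop:test} to the recorded patterns, until it returns an equilibrium.
\end{enumerate}

\begin{proposition}\label{prop:list}
The first step records the pattern of every point of $\R^{d+1}$.
\end{proposition}

\begin{proposition}\label{prop:test}
There is a strongly polynomial test which, given a pattern $W$, either fails or returns an equilibrium. It does not fail if $W=W(\pi,1)$ for a potential $\pi$ that satisfies \eqref{eq:E} with some multiflow.
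\end{proposition}

There are at most $2(|K|+1)^2|A|$ equations \eqref{eq:guess}, so the first step examines $O(|A|^{d+1})$ systems of bounded size. Since an equilibrium exists, some potential $\pi$ satisfies \eqref{eq:E} with it. The pattern $W(\pi,1)$ is recorded, and the test succeeds on it. The two propositions therefore give the following result.

\begin{theorem}\label{thm:poly}
If the number of classes and the number of vertices are fixed, the Multiclass Network Equilibrium Problem with affine costs can be solved in polynomial time. Moreover, the number of arithmetic operations is bounded by a polynomial in the number of arcs alone.
\end{theorem}

\subsection{Preliminaries on linear inequalities}

\begin{lemma}\label{lem:basic}
Let $Gz\geq h$ be a feasible system of linear inequalities in $n$ unknowns. There is a set $J$ of at most $n$ linearly independent rows of $G$ such that every solution of $G_Jz=h_J$ satisfies $Gz\geq h$.
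\end{lemma}

\begin{proof}
Choose a feasible $z$ whose set $I$ of tight rows is maximal, and let $J\subseteq I$ be a basis of these rows. If $G_Jz'=h_J$, then $G_I(z'-z)=0$, so the rows in $I$ are tight on the whole segment from $z$ to $z'$. If $z'$ were infeasible, the last feasible point of this segment would have a further tight row.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:list}}

\begin{proof}
Let $W=W(z^*)$ with $z^*\in\R^{d+1}$. For all $a\in A$, $j\in W_a$ and $k\in K_a$, impose
\begin{equation}\label{eq:margin}
\ell_a^j(z)-\ell_a^k(z)\geq\begin{cases}0&\text{if }k\in W_a,\\ 1&\text{if }k\notin W_a.\end{cases}
\end{equation}
Every solution of this system has pattern $W$. As the bids are linear, a large positive multiple of $z^*$ is a solution. Lemma~\ref{lem:basic} thus gives a solvable set of at most $d+1$ equations \eqref{eq:guess} all of whose solutions have pattern $W$.
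\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

\begin{proof}
Group the arcs into {\em bundles}, two arcs being in the same bundle $B$ when they have the same tail, the same head, and the same set $W_a$, which we denote by $W_B$. There are at most $|V|^22^{|K|+1}$ bundles, and we regard them as the arcs of a graph on $V$. For each arc $a$, pick some $j\in W_a$ and write $y_a$ for the affine function $\ell_a^j(\pi,1)$ of $\pi$. Put $y_B=\sum_{a\in B}y_a$.

Our unknowns are a potential $\pi$ and numbers $f_B^k$ for $k\in W_B\cap K$. The other $f_B^k$ are set to zero. We require that
\begin{itemize}
\item[(a)] $\ell_a^j(\pi,1)\geq\ell_a^k(\pi,1)$ for all $a\in A$, $j\in W_a$ and $k\in K_a$;
\item[(b)] for each $k\in K$, the $f_B^k$ form a nonnegative $s^k$-$t^k$ flow of value $r^k$ on the bundles;
\item[(c)] $\sum_{k\in K}f_B^k=y_B$ for each bundle $B$.
\end{itemize}
This amounts to $O(|A|)$ linear inequalities, with coefficients of polynomial size, in a bounded number $n$ of unknowns. By Lemma~\ref{lem:basic}, we find a solution whenever there is one by trying all sets of at most $n$ inequalities as equations. The test fails if there is none. If a multiflow and $\pi$ satisfy \eqref{eq:E} and $W=W(\pi,1)$, then $\pi$ and $f_B^k=\sum_{a\in B}x_a^k$ form a solution, so the test does not fail.

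Now take any solution. By (a), we have $W_a\subseteq W_a(\pi,1)$, so $y_a$ is the highest bid on $a$ and is nonnegative. Split the flow of each bundle proportionally:
$$x_a^k=f_B^k\,\frac{y_a}{y_B}\qquad(a\in B,\ k\in K).$$
If $y_B=0$, all these $y_a$ and $f_B^k$ vanish, and we put $x_a^k=0$. Then $\sum_{a\in B}x_a^k=f_B^k$, so (b) shows that we have a multiflow. By (c), its loads are $x_a=y_a$. Only classes in $W_a$ use $a$, so \eqref{eq:E} holds, and the test returns this equilibrium.
\end{proof}

\begin{remark}
A small change recovers the explicit bound given by \citet{MP19}. Only the patterns $W(\pi,1)$ are needed. Fix $\tau=1$ in \eqref{eq:margin} and replace the right-hand side $1$ by $\varepsilon$. The system now has $d$ unknowns, and $\pi$ satisfies it for all small $\varepsilon>0$. Lemma~\ref{lem:basic} selects at most $d$ independent equations, and one selection occurs for arbitrarily small $\varepsilon$. Elimination gives it a solution $p+\varepsilon q$, with $p$ and $q$ independent of $\varepsilon$. For small $\varepsilon$, the pattern of this solution is found by comparing the bids at $(p,1)$ and breaking ties with the bids at $(q,0)$.

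It is therefore enough to test $O\big((|K|^2|A|)^{d}\big)$ patterns, where $d\leq|K|(|V|-1)$, and each test is a linear system in at most $\sum_k(|A^k|+|V^k|-1)$ unknowns. This is their bound. Furthermore, $m$ inequalities in a fixed number of unknowns can be solved with $O(m)$ arithmetic operations \citep{Me84}. Using this for (a)--(c) brings the total down to $O(|A|^{d+1})$ operations.
\end{remark}

\section{Termination of the Lemke-like algorithm}\label{sec:lemke}

\subsection{The algorithm}

We recall the pivoting algorithm of \citet{MP19}, for which $|K|$ and $|V|$ are arbitrary. From now on, $x$ stands for the whole vector $(x_a^k)_{k\in K,\,a\in A^k}$, and $(Cx)_a^k=\alpha_a^kx_a$. Write the flow constraints at the vertices other than the origins as $Mx=b$, with signs such that $(M^T\pi)_a^k=\pi_u^k-\pi_v^k$ for $a=(u,v)$. Choose for each $k$ a spanning arborescence $T^k$ of $(V^k,A^k)$ rooted at $s^k$. Let $e_a^k$ be $0$ if $a\in T^k$ and $1$ otherwise, and let $\PP$ be the polyhedron of all $(x,\mu,\omega,\pi)$ with
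$$Mx=b,\qquad \mu=Cx+\beta+M^T\pi+\omega e,\qquad x,\mu,\omega\geq0.$$
By \eqref{eq:pot}, the equilibria correspond to the points of $\PP$ with $\omega=0$ and $x\cdot\mu=0$. The free variables $\pi$ are kept in every basis. {\em Non-degeneracy} means that, in every feasible basis, the basic variables $x_a^k$ and $\mu_a^k$ are positive.

Let $x^0$ be the unique solution of $Mx=b$ supported on the arborescences. It is nonnegative, and we allow any perturbation of $b$ and $\beta$ that keeps it so. Let $\pi^0$ be the unique potential for which $Cx^0+\beta+M^T\pi^0$ vanishes on the arborescences. The points of $\PP$ with $x=x^0$ and $\pi=\pi^0$ form a half-line, the {\em primary ray}, on which $x\cdot\mu=0$.

If $\omega=0$ at the end of this ray, the algorithm stops there. Otherwise, some $\mu_{a_0}^{k_0}$ with $a_0\notin T^{k_0}$ vanishes at that point. The initial basis then consists of $\pi$, $\omega$, the $x_a^k$ with $a\in T^k$, and the $\mu_a^k$ with $a\notin T^k$ other than $\mu_{a_0}^{k_0}$. The variable $x_{a_0}^{k_0}$ enters first. Whenever one of $x_a^k,\mu_a^k$ leaves the basis, the other enters. The algorithm stops when $\omega$ leaves.

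\begin{theorem}\label{thm:lemke}
Under non-degeneracy, this algorithm reaches a point of $\PP$ with $\omega=0$ and $x\cdot\mu=0$ after finitely many pivots.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lemke}}

\begin{lemma}\label{lem:ray}
If $x^0$ is positive on the arborescences, then every half-line of $\PP$ on which $x\cdot\mu=0$ lies in the primary ray.
\end{lemma}

\begin{proof}
Let $(x,\mu,\omega,\pi)$ be its origin and $(x',\mu',\omega',\pi')\neq0$ its direction. Then $x',\mu',\omega'\geq0$, and
$$Mx'=0,\qquad \mu'=Cx'+M^T\pi'+\omega'e,\qquad x'\cdot\mu'=x\cdot\mu'=0.$$
Hence $0=x'\cdot\mu'\geq x'\cdot Cx'\geq\sum_{a,k}\alpha_a^k\big((x')_a^k\big)^2$, and $x'=0$. Since $Mx=Mx^0$ and $x^0\cdot e=0$, we next have
$$0=x\cdot\mu'=x^0\cdot\mu'+\omega'\,(x\cdot e).$$
Both terms on the right are nonnegative, so both vanish. The first shows that $\mu'$ is zero on the arborescences, whence $\pi'=0$ and $\mu'=\omega'e$. The direction being nonzero, $\omega'>0$. The second term now gives $x\cdot e=0$, that is, $x=x^0$. Then $\mu$ is zero on the arborescences, so $\pi=\pi^0$.
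\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lemke}]
We may assume that the algorithm does not stop at once. Non-degeneracy of the initial basis then gives the hypothesis of Lemma~\ref{lem:ray}. The rest is Lemke's path argument.

Consider the feasible bases that contain $\omega$ and at most one variable of each pair $x_a^k,\mu_a^k$. By counting, such a basis misses exactly one pair, and increasing either variable of that pair preserves $x\cdot\mu=0$. By non-degeneracy, the increase is either unbounded or blocked by a unique variable, and in the latter case the pivot is reversible. The pivots between these bases thus define a graph of maximum degree two. The initial basis has degree at most one, because increasing $\mu_{a_0}^{k_0}$ follows the primary ray. So the algorithm never repeats a basis, and it ends either when $\omega$ leaves or with an unbounded increase.

By Lemma~\ref{lem:ray}, an unbounded increase would keep $x$ constant and would start at the only vertex of $\PP$ on the primary ray, namely the initial one. But the algorithm leaves this vertex just once, and it does so by increasing $x_{a_0}^{k_0}$.
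\end{proof}

\end{document}
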